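\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\obs}{\operatorname{obs}}
\newcommand{\Hom}{\operatorname{Hom}}
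\newcommand{\PGL}{\operatorname{PGL}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}

\title[The moduli space of periodic minimal surfaces]{The moduli space of periodic minimal surfaces and its hyperelliptic component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the space of Weierstrass data of minimal surfaces of genus $g\ge 3$ in flat tori of dimension $n\ge 7$ has exactly two irreducible components, and we describe their intersection. The bound on $n$ is optimal. We also show that the minimal surfaces in any given flat torus of dimension $n\ge 7$ are dense in this space, up to scale.
\end{abstract}

\maketitle

\section*{Introduction}

How many families of periodic minimal surfaces of a given genus are there? A conformal minimal immersion of a compact Riemann surface $C$ into a flat torus $\R^n/\Lambda$ is, up to translation, of the form $p\mapsto \Re\int^p(\phi_1,\ldots,\phi_n)$, where the $\phi_i$ are holomorphic $1$-forms on $C$ such that
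$$\phi_1^2+\ldots+\phi_n^2=0.$$
In addition, the $\phi_i$ must have no common zero, and their real periods must lie in $\Lambda$. If we drop these two side conditions and let $C$ vary in $\MM_g$, the solutions of the equation form an algebraic stack $\NN_{g,n}$ of expected dimension $ng$. The question then becomes that of finding the irreducible components of $\NN_{g,n}$.

Our first theorem settles this for all $n\ge 7$ and all $g\ge 3$ (see Theorem \ref{main-thm}). In this range $\NN_{g,n}$ is a reduced local complete intersection of dimension $ng$ with exactly two irreducible components: one dominates $\MM_g$, and the other consists of all the data on hyperelliptic curves. A hyperelliptic datum lies on both components precisely when an explicit symmetric matrix of size $g-2$ is singular (see Theorem \ref{limit-thm}). The bound on $n$ cannot be lowered: for $n=6$ and $g\ge 7$ there are exactly four components (see Theorem \ref{six-thm}). We do not determine the components for $n\le 5$.

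The space $\NN_{g,n}$ and its period map are a standard tool for constructing periodic minimal surfaces. They were used by Meeks \cite{Meeks} for $n=g=3$, by Pirola \cite{Pirola} for $n=3$, and by Arezzo and Pirola \cite{AP} and Ejiri \cite{Ejiri} in higher dimension. Shoda \cite{Shoda} found further families for $n=4$. These papers construct and study particular components. We are not aware of an earlier result that excludes additional components, or even components of excess dimension, for some fixed $n\ge 5$ and all $g$. The closest result is due to Polishchuk and Rains \cite{PR}, who showed that the stack of pairs consisting of a curve and a quadratic relation between its $1$-forms is reduced with two components, and found where they meet. There the relations on a given curve form a vector space of known dimension. In our problem the relation is constrained to have rank at most $n$, and the dimension of the set of such relations depends on the linear series on the curve.

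The main point is to pass to the dual side. A first order deformation $\xi\in H^1(C,T_C)$ defines a symmetric form on $H^0(C,K_C)$, whose rank was studied by Griffiths \cite{Griffiths}. We show that on \emph{every} curve without involutions one has
$$\dim\{\xi\in H^1(C,T_C):\ \operatorname{rk}\xi=r\}\le 3r$$
(see Proposition \ref{rank-prop}). A count of points by Gauss sums converts this into a bound on the dimension and on the number of components of $\NN_{g,n}$. The latter step is the simplest case of the circle method for spaces of curves on hypersurfaces, as in \cite{BV} and \cite{HL}. Along the hyperelliptic locus we use the first order obstruction computed in \cite{PR}.

Our second theorem shows that nothing is lost by dropping the side conditions. For $n\ge 7$ and for any lattice $\Lambda\sub\R^n$, the positive multiples of the data of minimal immersions into $\R^n/\Lambda$ are dense in $\NN_{g,n}$ in the classical topology (see Theorem \ref{density-thm}).

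\section{Deformations of bounded rank}

\subsection{The rank loci}\label{rank-sec}

We work over $\C$. Let $V$ and $W$ be vector spaces, with $\dim V=g$, and let $\mu:S^2V\to W$ be a linear map, which we write as a product. For subspaces $U,U'\sub V$ we denote by $U\cdot U'\sub W$ the span of the products. Every $\xi\in W^*$ defines a symmetric form $(\alpha,\beta)\mapsto\xi(\alpha\beta)$ on $V$, and by the \emph{rank} and the \emph{kernel} of $\xi$ we mean those of this form. For a subspace $F\sub V$ we put
$$F^\perp=\{\beta\in V:\ \xi(F\cdot\beta)=0\}.$$
Let $D_r\sub W^*$ be the locally closed subset of elements of rank exactly $r$. Throughout the paper $u=g-r$.

We need two examples. In the first one, $C$ is a smooth projective curve of genus $g\ge 3$, $V=H^0(C,K_C)$ and $W=H^0(C,K_C^2)$, so that $W^*=H^1(C,T_C)$. In this case we write $D_r(C)$. In the second one, $V=H^0(\P^1,\OO(g-1))$ and $W=H^0(\P^1,\OO(2g-2))$, where $g\ge 1$.

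\begin{lem}\label{tangent-lem}
Let $F\sub V$ be a subspace, and let $Y\sub D_r$ be an irreducible subvariety such that $\ker\xi\sub F$ for all $\xi\in Y$. Then for every smooth point $\xi\in Y$, with kernel $U$, one has
$$\dim Y\le \dim W-\dim(U\cdot F^\perp).$$
In particular, $\dim Y\le\dim W-\dim(U\cdot U)$.
\end{lem}

\begin{proof}
Let $\xi(t)$ be a holomorphic arc in $Y$ with $\xi(0)=\xi$. Since the rank is constant, every $\alpha\in U$ extends to an arc $\alpha(t)\in\ker\xi(t)\sub F$. For $\beta\in F^\perp$ we differentiate the identity $\xi(t)(\alpha(t)\beta)=0$ and get
$$\xi'(0)(\alpha\beta)=-\xi(\alpha'(0)\beta)=0.$$
Hence, $T_\xi Y$ annihilates $U\cdot F^\perp$. For the last assertion take $F=V$, so that $F^\perp=U$.
\end{proof}

\begin{lem}\label{crude-lem}
For every curve $C$ one has $\dim D_r(C)\le g-2+2r$. In the case of binary forms one has $\dim D_r\le 2r$.
\end{lem}

\begin{proof}
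The nonzero elements of $U$ have $u$ different orders of vanishing at a given point, so those of $U\cdot U$ have at least $2u-1$. Thus, $\dim(U\cdot U)\ge 2u-1$. Now apply Lemma \ref{tangent-lem}, with $\dim W=3g-3$ and $\dim W=2g-1$, respectively.
\end{proof}

Castelnuovo's method gives a better bound on $\dim(U\cdot U)$, unless $U$ is composed with a covering. The next lemma takes care of coverings of degree at least $3$.

\begin{lem}\label{cover-lem}
Let $\pi:C\to B$ be a morphism of smooth projective curves of degree $m\ge 3$, let $M$ be a line bundle of degree $\delta\le 2u-4$ on $B$, and let $\sigma$ be a nonzero section of $K_C\ot\pi^*M^{-1}$. Put $F=\sigma\cdot\pi^*H^0(B,M)$ and $h=\dim F$. Then
$$\dim\{\xi\in D_r(C):\ \ker\xi\sub F\}\le 2g-1+h-3u.$$
\end{lem}

\begin{proof}
Let $\xi$ be an element of this set, with kernel $U$. Put $c=h-u$, so that $\dim F^\perp=g-c$. Since $h\le\delta+1$, $u\ge\delta/2+2$ and $m\delta\le 2g-2$, we have
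$$c\le\frac{\delta}{2}-1\le\frac{g-1}{m}-1,\qquad\text{hence}\qquad m(g-c-1)>(m-1)(g-1)\ge 2g-2.$$
If all ratios of nonzero elements of $F^\perp$ were pulled back from $B$, then the moving part of the linear series $F^\perp$ would have degree at least $m(g-c-1)$, which is impossible. Therefore, the fiber of $\pi$ over a general point $p\in B$ contains two points $p',p''$ imposing independent conditions on $F^\perp$. We can assume that at these points $\pi$ is unramified and $\sigma$ does not vanish.

Choose a basis $\alpha_i=\sigma\cdot\pi^*f_i$ of $U$ such that the orders $a_i$ of the $f_i$ at $p$ satisfy $a_1<\ldots<a_u$. Then $\alpha_i$ has order $a_i$ at both $p'$ and $p''$. Put $G_i=\sum_{j\ge i}\alpha_j\cdot F^\perp$. For $i<u$, taking the coefficients of order $a_i$ at $p'$ and $p''$ gives a surjection $G_i\to\C^2$ that vanishes on $G_{i+1}$. Since $\dim G_u=g-c$, we get
$$\dim(U\cdot F^\perp)=\dim G_1\ge g-c+2(u-1).$$
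The assertion now follows from Lemma \ref{tangent-lem}.
\end{proof}

\begin{prop}\label{rank-prop}
Let $C$ be a curve of genus $g\ge 3$ with no automorphism of order $2$. Then $\dim D_r(C)\le 3r$ for all $r$.
\end{prop}

\begin{proof}
Let $Y$ be an irreducible component of $D_r(C)$. If the kernel $U$ of a general $\xi\in Y$ satisfies $\dim(U\cdot U)\ge 3u-3$, then $\dim Y\le 3r$ by Lemma \ref{tangent-lem}. So we can assume that $\dim(U\cdot U)<3u-3$ for all $\xi\in Y$. In particular, $u\ge 3$.

Fix $\xi\in Y$. Let $\Gamma\sub\P^{u-1}$ be the image of $C$ under the morphism defined by $U$, let $\delta$ be its degree, and let $B$ be its normalization, of genus $b$. Let $\pi:C\to B$ be the induced morphism, of degree $m$, and let $M$ be the pull-back of $\OO(1)$ to $B$. Then
$$U\sub F=\sigma\cdot\pi^*H^0(B,M),$$
where $\sigma$ is an equation of the base divisor of $U$. Put $h=\dim F$.

A general hyperplane section $Z$ of $\Gamma$ consists of $\delta$ points in linearly general position in $\P^{u-2}$. Hence, the number $h_Z(2)$ of conditions it imposes on quadrics is at least $\min(\delta,2u-3)$ (see \cite[Ch.\ III, Sec.\ 1, 2]{ACGH}). The products of the equation of the hyperplane with linear forms vanish on $Z$, so
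\begin{equation}\label{Castelnuovo-eq}
\dim(U\cdot U)\ge u+h_Z(2)\ge u+\min(\delta,2u-3).
\end{equation}
It follows that $\delta\le 2u-4$. Since $h\ge u$, Clifford's theorem shows that $M$ is nonspecial, so $h=\delta+1-b$. The existence of $\sigma$ then excludes $m=1$, and $m=2$ is excluded by the assumption on $C$. Thus, Lemma \ref{cover-lem} applies to $F$.

We claim that for given $m$, $b$ and $\delta$ the subspaces $F$ that can occur lie in countably many algebraic families of dimension at most $g-h$. For given $\pi$ and $M$, by Clifford's theorem, the section $\sigma$ varies up to scalar in a projective space of dimension at most $g-1-m\delta/2$.

Assume first that $b\ge 1$. Then there are only countably many possibilities for the subfield $\C(B)\sub\C(C)$. Indeed, for $b\ge 2$ this is the theorem of de Franchis, and for $b=1$ the subfield is determined by a closed algebraic subgroup of the Jacobian of $C$. The line bundle $M$ depends on $b=\delta+1-h$ parameters, so the total number of parameters is at most
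$$g-h+\delta-m\delta/2\le g-h.$$

Now assume that $b=0$. Then $M=\OO(\delta)$ with $\delta=h-1\ge 2$. Hence, the line bundle $\pi^*T_{\P^1}$, of degree $2m$, is special, and $h^0(\pi^*T_{\P^1})\le m+1$. Thus, up to the action of $\PGL_2$, which does not change $F$, the morphism $\pi$ depends on at most $m-2$ parameters. The total is at most
$$g-3-m(\delta-2)/2\le g-1-\delta=g-h.$$
This proves the claim.

Combining the claim with Lemma \ref{cover-lem}, we see that $Y$ is covered by countably many constructible sets of dimension at most
$$(g-h)+(2g-1+h-3u)=3r-1.$$
Since the ground field is uncountable, $\dim Y\le 3r-1$.
\end{proof}

\begin{rmk}\label{bielliptic-rmk}
It is not enough to assume that $C$ is nonhyperelliptic. On a bielliptic curve the anti-invariant first order deformations form a space of dimension $g-1$, and they all have rank at most $2$, because the space of invariant $1$-forms is one-dimensional.
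\end{rmk}

We record a consequence, which is a case of a well known refinement of Noether's theorem.

\begin{cor}\label{three-cor}
Let $C$ be as in Proposition \ref{rank-prop}. Then for general $x_1,x_2,x_3\in V$ one has $x_1\cdot V+x_2\cdot V+x_3\cdot V=W$.
\end{cor}

\begin{proof}
The equality fails exactly when the $x_j$ lie in the kernel of some $\xi\neq 0$. The pairs $([\xi],(x_1,x_2,x_3))$ with $\xi\ne 0$ of rank $r$ and $x_j\in\ker\xi$ form a variety of dimension at most $(3r-1)+3(g-r)<3g$.
\end{proof}

\subsection{Sums of squares}

Let $S$ be a variety, let $\VV$ and $\WW$ be vector bundles on $S$ of ranks $g$ and $w$, and let $\mu:S^2\VV\to\WW$ be a morphism. We denote by $\DD_r\sub\tot(\WW^\vee)$ the union of the loci $D_r$ in the fibers, and by $X\sub\tot(\VV^{\oplus n})$ the locus of $n$-tuples $(v_1,\ldots,v_n)$ such that $\sum v_i^2=0$.

\begin{lem}\label{count-lem}
Let $d$ be an integer such that $\dim\DD_r\le d+nr/2$ for all $r$. Let $\nu$ be the number of pairs $(r,Y)$, where $Y$ is an irreducible component of $\DD_r$ of dimension $d+nr/2$. Then $\dim X\le d+ng-w$, and $X$ has at most $\nu$ irreducible components of dimension $d+ng-w$.
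\end{lem}

\begin{proof}
The data, together with the irreducible components of $X$ and of the $\DD_r$, are defined over a finitely generated subring of $\C$ containing $1/2$. Specializing at a general maximal ideal, we can assume that they are defined over a finite field of odd characteristic, and that the components remain distinct and geometrically irreducible of the same dimensions. Let $\F_\ell$ run through the finite extensions of this field, and let $\psi$ be a nontrivial additive character of $\F_\ell$. By the orthogonality of characters,
$$|X(\F_\ell)|=\ell^{-w}\sum_{p\in S(\F_\ell)}\ \sum_{\xi\in\WW_p^\vee}\Bigl(\sum_{v\in\VV_p}\psi(\xi(v^2))\Bigr)^n.$$
If $\xi$ has rank $r$, then after diagonalizing the form, the inner sum becomes $\ell^{g-r}$ times a product of $r$ quadratic Gauss sums. So its absolute value is $\ell^{g-r/2}$. By the Lang--Weil estimate \cite{LW},
$$|X(\F_\ell)|\le \ell^{ng-w}\sum_r|\DD_r(\F_\ell)|\,\ell^{-nr/2}=(\nu+o(1))\,\ell^{d+ng-w}.$$
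The same estimate gives $|X(\F_\ell)|=(\nu'+o(1))\ell^{\dim X}$, where $\nu'$ is the number of components of $X$ of maximal dimension, and the assertion follows.
\end{proof}

\section{Hyperelliptic limits of minimal surfaces}

\subsection{Weierstrass data and their first order deformations}

From now on $g\ge 3$, and $\VV$ and $\WW$ are the vector bundles on $\MM_g$ with the fibers $H^0(C,K_C)$ and $H^0(C,K_C^2)$. We denote by $S\to\MM_g$ the moduli space of curves with a symplectic level $3$ structure. It is a smooth irreducible variety, finite and \'etale over $\MM_g$, and all local arguments below take place on this covering.

\begin{definition}
The space of \emph{Weierstrass data} $\NN_{g,n}\sub\tot(\VV^{\oplus n})$ is the zero scheme of the section $s(C,\phi)=\phi_1^2+\ldots+\phi_n^2$ of the pull-back of $\WW$. We say that a datum is \emph{unbranched} if the $\phi_i$ have no common zero. We denote by
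$$q_\phi=\sum\phi_i\ot\phi_i\in\ker(\mu:S^2V\to W)$$
the quadratic relation associated with $\phi$.
\end{definition}

Locally $\NN_{g,n}$ is given by $3g-3$ equations in a smooth variety of dimension $ng+3g-3$. Hence, \emph{each of its irreducible components has dimension at least $ng$}.

Let $(C,\phi)$ be a point of $\NN_{g,n}$, and let $q=q_\phi$. Choose a local holomorphic frame of $\VV$ whose derivatives with respect to the Gauss--Manin connection are of type $(0,1)$ at the point $C$. In this frame a tangent vector to $\tot(\VV^{\oplus n})$ at $(C,\phi)$ is a pair $(\xi,\alpha)\in H^1(C,T_C)\oplus V^n$, and we have
\begin{equation}\label{ds-eq}
ds(\xi,\alpha)=T_q(\xi)+2\sum\phi_i\alpha_i.
\end{equation}
Here $T_q(\xi)\in W$ is the derivative along $\xi$ of the section $\mu(\widetilde{q})$ of $\WW$, where $\widetilde{q}$ is the extension of $q$ with constant coefficients. Note that the linear map $T_q$ depends on $\phi$ only through $q$. Also, $q$ extends to a relation on the first order deformation $\xi$ if and only if $T_q(\xi)\in V\cdot V$.

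We will use the following way of writing down data. For $x,y\in V^k$ with $2k\le n$ and $\sum x_jy_j=0$ in $W$, we put
$$\phi(x,y)=\Bigl(\frac{x_1+y_1}{2},\frac{x_1-y_1}{2\sqrt{-1}},\ldots,\frac{x_k+y_k}{2},\frac{x_k-y_k}{2\sqrt{-1}},0,\ldots,0\Bigr).$$
The components of $\phi(x,y)$ span the same subspace as the $x_j$ and the $y_j$, and the associated relation is $\frac12\sum(x_j\ot y_j+y_j\ot x_j)$.

\subsection{The hyperelliptic component}

Let $C$ be hyperelliptic, and let $z$ be a coordinate on the quotient $\P^1$. We identify $V$ with the space of polynomials in $z$ of degree at most $g-1$. Then $V\cdot V$, which is the space of invariant quadratic differentials, consists of the polynomials of degree at most $2g-2$. It has codimension $g-2$ in $W$. A relation $q$ is a symmetric polynomial $q(z,z')$ vanishing on the diagonal, so
$$q(z,z')=(z-z')^2\,b_q(z,z'),$$
where $b_q$ is symmetric and has degree at most $g-3$ in each variable. We regard $b_q$ as a symmetric form on $H^0(\P^1,\OO(g-3))^*$. For a datum $\phi$ we write
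$$b_\phi=b_{q_\phi}=\frac{\sum\phi_i(z)\phi_i(z')}{(z-z')^2}.$$

We need the following result of Polishchuk and Rains.

\begin{lem}[{\cite[Prop.\ 2.1.3, Cor.\ 2.1.4, 2.1.5]{PR}}]\label{obs-lem}
Let $C$ be hyperelliptic. There is a surjective linear map $\obs:H^1(C,T_C)\to H^0(\P^1,\OO(g-3))^*$, whose kernel is the tangent space to the hyperelliptic locus, with the following property. A relation $q$ extends to the first order deformation $\xi$ if and only if $\obs(\xi)\in\ker b_q$.
\end{lem}

In \cite{PR} the symmetric tensor $f\ot f$ corresponds to the relation $(f)(z^2f)-(zf)^2$. For this relation $b_q=\frac12 f(z)f(z')$, so the form used there is $2b_q$.

\begin{example}\label{hyp-ex}
Let $n\ge 4$, and let $\phi=\phi(x,y)$ with $x=(1,z)$ and $y=(z^{g-1},-z^{g-2})$. Then $q_\phi=\frac12(z-z')(z^{g-2}-z'^{\,g-2})$. Hence,
$$b_\phi=\frac12\sum_{i+j=g-3}z^iz'^{\,j}$$
is nondegenerate.
\end{example}

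Let $\HH_{g,n}\sub\NN_{g,n}$ be the preimage of the hyperelliptic locus, with the reduced structure.

\begin{lem}\label{hyp-lem}
Let $n\ge 5$.

\noindent
(i) The stack $\HH_{g,n}$ is irreducible of dimension $ng$, and the branched data have codimension at least $2$ in it.

\noindent
(ii) Let $(C,\phi)\in\HH_{g,n}$ be unbranched. Then $\HH_{g,n}$ is smooth at $(C,\phi)$, and the map \eqref{ds-eq} is surjective if and only if $b_\phi$ is nondegenerate.
\end{lem}

\begin{proof}
(i) The hyperelliptic locus is smooth and irreducible of dimension $2g-1$. Over it $\HH_{g,n}$ is an \'etale locally trivial fibration, with the fiber
$$Q_g=\{(f_1,\ldots,f_n)\in H^0(\P^1,\OO(g-1))^n:\ \textstyle\sum f_i^2=0\}.$$
Every component of $Q_g$ has dimension at least $ng-2g+1$. By Lemma \ref{crude-lem}, we can apply Lemma \ref{count-lem} over a point, with $d=0$ and $\nu=1$. Hence, $Q_g$ is irreducible of dimension $ng-2g+1$. A point of $Q_g$ with a common zero is the product of a linear form and a point of $Q_{g-1}$. Such points form a subset of dimension at most $1+\dim Q_{g-1}=\dim Q_g-(n-3)$.

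\noindent
(ii) Two general linear combinations of the $\phi_i$ are coprime binary forms of degree $g-1$, so
$$\sum\phi_i\cdot V=V\cdot V.$$
Thus, the $2g-1$ equations of $Q_g$ have independent differentials at $\phi$, which proves the first assertion. Furthermore, the map \eqref{ds-eq} is surjective if and only if $T_q$ induces a surjection onto $W/(V\cdot V)$. This space has dimension $g-2$, and by Lemma \ref{obs-lem} the induced map has the same rank as $b_\phi$.
\end{proof}

In the next proof a second branch is detected by a singularity of a reduced complete intersection. This argument is taken from \cite[Thm.\ 2.2.2]{PR}, where it is applied to relations of unrestricted rank.

\begin{thm}\label{limit-thm}
Let $g\ge 3$ and $n\ge 5$. A point $(C,\phi)\in\HH_{g,n}$ is a limit of Weierstrass data on nonhyperelliptic curves if and only if $\det b_\phi=0$.
\end{thm}

\begin{proof}
Assume that $b_\phi$ is nondegenerate. Over the hyperelliptic locus the cokernel of $\mu$ is a vector bundle of rank $g-2$, and near $C$ we can extend it to a trivial quotient bundle of $\WW$. The image of $s$ in this quotient consists of $g-2$ functions. They vanish on the preimage of the hyperelliptic locus in $\tot(\VV^{\oplus n})$, which is smooth of codimension $g-2$. By \eqref{ds-eq} and Lemma \ref{obs-lem}, their differentials at $(C,\phi)$ are independent. So near this point they cut out exactly that preimage, and all nearby data are hyperelliptic.

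For the converse, let $\Delta\sub\HH_{g,n}$ be the locus $\det b_\phi=0$. By Example \ref{hyp-ex} and Lemma \ref{hyp-lem}(i), it has pure codimension $1$, and the unbranched data are dense in it. Thus, it is enough to treat an unbranched point $(C,\phi)\in\Delta$. Suppose that it is not a limit of nonhyperelliptic data. Then in a neighborhood of this point $\NN_{g,n}$ has the same support as $\HH_{g,n}$. In particular, it has dimension $ng$, so it is a local complete intersection. By Lemma \ref{hyp-lem}(ii), it is smooth at the general point of $\HH_{g,n}$. Being Cohen--Macaulay and generically reduced, it is reduced, and so it coincides with $\HH_{g,n}$ near $(C,\phi)$. Hence, it is smooth of dimension $ng$ at $(C,\phi)$, which means that \eqref{ds-eq} is surjective. This contradicts Lemma \ref{hyp-lem}(ii).
\end{proof}

\section{Irreducible components and periods}

\subsection{Tori of dimension at least $7$}

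Let $\NN_{g,n}^\circ=\NN_{g,n}\setminus\HH_{g,n}$, and let $S^\circ\sub S$ be the nonhyperelliptic locus. In this section $\DD_r$ denotes the union of the loci $D_r(C)$ over $S^\circ$. By Noether's theorem, $\DD_0$ is the zero section.

\begin{lem}\label{universal-lem}
For $r\ge 1$ one has $\dim\DD_r\le 3g-3+3r$, and every component of $\DD_r$ of dimension $3g-3+3r$ dominates $S^\circ$.
\end{lem}

\begin{proof}
A double covering of genus $g$ of a curve of genus $b$ has $2g+2-4b$ branch points, so such coverings depend on $2g-1-b$ moduli. By Lemma \ref{crude-lem}, the part of $\DD_r$ lying over the curves with an involution has dimension at most
$$(2g-1)+(g-2+2r)<3g-3+3r.$$
Over the remaining curves the fibers have dimension at most $3r$, by Proposition \ref{rank-prop}.
\end{proof}

\begin{thm}\label{main-thm}
Let $g\ge 3$.

\noindent
(i) For $n\ge 6$ the stack $\NN_{g,n}$ is a local complete intersection of pure dimension $ng$.

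\noindent
(ii) For $n\ge 7$ it is reduced and has exactly two irreducible components, namely, $\HH_{g,n}$ and the closure of $\NN^\circ_{g,n}$. Their intersection is supported on the divisor $\det b_\phi=0$ in $\HH_{g,n}$, and contains it. The locus of unbranched data is connected.
\end{thm}

\begin{proof}
(i) By Lemma \ref{universal-lem}, we can apply Lemma \ref{count-lem} over $S^\circ$ with $d=w=3g-3$. This gives $\dim\NN^\circ_{g,n}\le ng$. Since $\dim\HH_{g,n}=ng$ and all components of $\NN_{g,n}$ have dimension at least $ng$, the assertion follows.

\noindent
(ii) For $n\ge 7$ and $r\ge 1$ we have $3r<nr/2$. So only $\DD_0$ contributes to the number $\nu$ in Lemma \ref{count-lem}, and $\nu=1$. Hence, $\NN_{g,n}^\circ$, which is nonempty and has pure dimension $ng$, is irreducible. Together with Lemma \ref{hyp-lem}(i), this gives the list of components.

Let $C$ and $x=(x_1,x_2,x_3)$ be as in Corollary \ref{three-cor}. At the point $(C,\phi(x,0))$ of $\NN_{g,n}^\circ$ the map \eqref{ds-eq} is surjective, so $\NN_{g,n}$ is smooth there. It is also smooth at the general point of $\HH_{g,n}$, by Example \ref{hyp-ex} and Lemma \ref{hyp-lem}. Thus, $\NN_{g,n}$ is generically reduced, and by (i) it is reduced.

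The intersection of the two components is given by Theorem \ref{limit-thm}. It is nonempty, because it contains the data with $\phi=0$. Being a divisor in $\HH_{g,n}$, it contains unbranched data, which proves the last assertion.
\end{proof}

\begin{rmk}
The same argument can be applied to a single curve. If $C$ has no involution and $n\ge 7$, then the Weierstrass data on $C$ form an irreducible complete intersection of dimension $(n-3)g+3$. This fails for a bielliptic curve of genus $g>n+1$, on which the data with anti-invariant $\phi_i$ already depend on at least $(n-2)(g-1)$ parameters (cf.\ Remark \ref{bielliptic-rmk}).
\end{rmk}

\subsection{Tori of dimension $6$}

For $n=6$ we have to find all cases of equality in Proposition \ref{rank-prop} on a general curve $C$. We use the following standard properties of such a curve. It has no morphism of degree at least $2$ to a curve of positive genus. By the Gieseker--Petri theorem \cite{Gieseker}, the map
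$$H^0(L)\ot H^0(K_C\ot L^{-1})\to H^0(K_C)$$
is injective for every line bundle $L$. In particular, $h^0(L)h^1(L)\le g$, and the line bundles with given $h^0$ and $h^1$ depend on at most $g-h^0h^1$ parameters. By the base point free pencil trick, it also follows that $H^0(K_C\ot\pi^*\OO(-2))=0$ for every nonconstant $\pi:C\to\P^1$. Therefore, there are no quadratic relations of rank $3$ between $1$-forms on $C$.

\begin{lem}\label{equality-lem}
Let $C$ be a general curve of genus $g\ge 7$, and let $r\ge 1$. If $r=g-2$ or $r=g-3$, then $D_r(C)$ is irreducible. Otherwise, $\dim D_r(C)<3r$.
\end{lem}

\begin{proof}
Let $u=2$ or $u=3$. In the space of symmetric forms on $V$, those of rank at most $r$ form a Cohen--Macaulay variety (see \cite{Kutz}) of codimension $\binom{u+1}{2}=3u-3$. By Proposition \ref{rank-prop}, its intersection $D$ with the subspace $W^*$ has the same codimension in $W^*$. So $D$ is a Cohen--Macaulay cone of pure dimension $3r$. At a point of $D_r(C)$ with kernel $U$ the map $S^2U\to W$ is injective, because there are no nonzero relations of rank at most $3$. This means that the intersection is transversal there. The complement of $D_r(C)$ in $D$ has codimension at least $3$. Hence, $D$ is normal and connected, so it is irreducible.

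Now let $u\ne 2,3$, and suppose that $D_r(C)$ has a component $Y$ of dimension $3r$. By Lemma \ref{tangent-lem}, the kernel $U$ of a general $\xi\in Y$ satisfies $\dim(U\cdot U)\le 3u-3$. This is impossible for $u\le 1$.

Assume that $u\ge 5$. We use the notation of the proof of Proposition \ref{rank-prop}. By the properties of $C$ listed above, the morphism $C\to\Gamma$ is birational. Since $U\neq V$, Clifford's theorem gives $\delta\ge 2u-1$. Thus, both inequalities in \eqref{Castelnuovo-eq} are equalities. The first equality means that every quadric through $Z$ extends to a quadric through $\Gamma$. The second one says that $h_Z(2)=2u-3$. By Castelnuovo's lemma (see \cite[Ch.\ III, Sec.\ 2]{ACGH}), at least $2k+3$ points in linearly general position in $\P^k$ that impose only $2k+1$ conditions on quadrics lie on a rational normal curve, which is cut out by the quadrics through them. Hence, the intersection of the quadrics through $\Gamma$ meets a general hyperplane in a rational normal curve, and so $\Gamma$ lies on an irreducible surface of degree $u-2\ge 3$. Such a surface is a rational normal scroll, possibly a cone, or the Veronese surface. In each case it lies on a quadric of rank $3$, a contradiction.

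Finally, assume that $u=4$. Then $S^2U$ contains a nonzero relation, which must have rank $4$. Hence, $U$ is spanned by the products of a pencil in $H^0(L)$ and a pencil in $H^0(K_C\ot L^{-1})$, for some line bundle $L$. Such subspaces $U$ depend on at most
$$g-h^0h^1+2(h^0-2)+2(h^1-2)=g-4-(h^0-2)(h^1-2)\le g-4$$
parameters, where $h^i=h^i(L)$. Let $E$ be the base divisor of $U$. Since $h^1(E)\ge 4$, we have $h^0(E)\le g/4$. The base point free pencil trick, applied to a general pencil in $U$, gives $\dim(U\cdot V)\ge 2g-h^0(E)$. Since $\xi$ annihilates $U\cdot V$, we get
$$3g-12=\dim Y\le (g-4)+(g-3+g/4),$$
which is false for $g\ge 7$.
\end{proof}

We can view a datum $\phi$ as a linear map $V^*\to\C^n$. The relation $q_\phi$ is zero exactly when the image of this map is isotropic. For $n=6$ this means that the minimal surface is holomorphic with respect to some orthogonal complex structure on $\R^6$.

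\begin{thm}\label{six-thm}
For $g\ge 7$ the stack $\NN_{g,6}$ has exactly four irreducible components. These are $\HH_{g,6}$, two components of holomorphic data, one for each family of maximal isotropic subspaces in $\C^6$, and one component whose general point is neither hyperelliptic nor holomorphic.
\end{thm}

\begin{proof}
By Lemmas \ref{universal-lem} and \ref{equality-lem}, when we apply Lemma \ref{count-lem} over $S^\circ$ with $n=6$ and $d=3g-3$, we have $\nu\le 3$. Together with Theorem \ref{main-thm}(i), this shows that $\NN^\circ_{g,6}$ has at most three components.

Each of the two families of maximal isotropic subspaces in $\C^6$ is parametrized by $\P^3$. The data whose image is contained in a member of a given family form an irreducible closed subset of dimension $(3g-3)+3+3g=6g$. This gives two distinct components. Next, the elements of $S^2V$ of rank at most $6$ form a cone of dimension $6g-15>3g-3$. So every curve carries a datum with $q_\phi\neq 0$, and there is a third component of $\NN^\circ_{g,6}$. The remaining component of $\NN_{g,6}$ is $\HH_{g,6}$.
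\end{proof}

\subsection{Density of periodic surfaces}

Locally on $S$ we can identify the groups $H_1(C,\Z)$ with a fixed lattice $H\simeq\Z^{2g}$. Taking the real parts of the periods, we obtain a real analytic map
$$P:(C,\phi)\mapsto \Re[\phi]\in\Hom(H,\R^n),$$
whose target has real dimension $2ng$. Let us say that a point of $\NN_{g,n}$ is \emph{regular} if the map \eqref{ds-eq} is surjective and $dP$ is injective on its kernel. Near a regular point $\NN_{g,n}$ is smooth and $P$ is a local diffeomorphism.

We will find regular points by moving towards holomorphic curves. A related use of holomorphic curves, for the construction of stable minimal surfaces, appears in \cite{AM}.

\begin{lem}\label{regular-lem}
For $n\ge 6$ both $\NN_{g,n}^\circ$ and $\HH_{g,n}$ contain unbranched regular points.
\end{lem}

\begin{proof}
By our choice of the frame, the derivative of $[\phi_i]\in H^1(C,\C)$ along $(\xi,\alpha)$ is $\alpha_i+\xi\phi_i$. Here $\xi\phi_i\in H^{0,1}(C)$ is given by the cup product, so that $\int_C\xi\phi_i\wedge\beta$ is a fixed nonzero multiple of $\xi(\phi_i\beta)$ for $\beta\in V$. Hence, $dP(\xi,\alpha)=0$ if and only if $\alpha_i=-\ov{\xi\phi_i}$ for all $i$. If in addition $ds(\xi,\alpha)=0$, then evaluating $\xi$ on \eqref{ds-eq} we get
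\begin{equation}\label{Hodge-eq}
|\xi(T_q(\xi))|=c\sum_i\|\xi\phi_i\|^2,
\end{equation}
where $\|\cdot\|$ is the Hodge norm and $c>0$ is a constant. So it is enough to find unbranched points at which \eqref{ds-eq} is surjective and these conditions force $\xi=0$.

In the nonhyperelliptic case we take $\phi=\phi(x,0)$, with $C$ and $x$ as in Corollary \ref{three-cor}. Then $\sum\phi_i\cdot V=W$, so $\phi$ is unbranched and \eqref{ds-eq} is surjective. Since $q=0$, equation \eqref{Hodge-eq} gives $\xi\phi_i=0$ for all $i$, and hence $\xi=0$.

In the hyperelliptic case we take
$$\phi=\phi(tx,t^{-1}y),\qquad x=(1,z,z^{g-1}),\quad y=(z^{g-1},-z^{g-2},0),$$
where $t>0$. This datum is unbranched. The relation $q=q_\phi$ does not depend on $t$ and is the one from Example \ref{hyp-ex}. By Lemma \ref{hyp-lem}(ii), the map \eqref{ds-eq} is surjective. If $ds(\xi,\alpha)=0$, then $T_q(\xi)\in V\cdot V$, so by Lemma \ref{obs-lem}, $\xi$ is tangent to the hyperelliptic locus. This tangent space is the invariant part of $H^1(C,T_C)$, which is dual to $V\cdot V=x_1\cdot V+x_3\cdot V$. Hence, the Hermitian form $\sum_j\|\xi x_j\|^2$ is positive definite on it. By the parallelogram law,
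$$\sum_i\|\xi\phi_i\|^2\ge\frac{t^2}{2}\sum_j\|\xi x_j\|^2,$$
while the left-hand side of \eqref{Hodge-eq} is the absolute value of a quadratic form in $\xi$ independent of $t$. Thus, for large $t$ equation \eqref{Hodge-eq} implies that $\xi=0$.
\end{proof}

The passage from regular points to surfaces with rational periods is the usual one (cf.\ \cite{Meeks}, \cite{AP}). Theorem \ref{main-thm} allows us to apply it on the entire space.

\begin{thm}\label{density-thm}
Let $g\ge 3$ and $n\ge 7$, and let $\Lambda\sub\R^n$ be a lattice. Consider the set of $(C,\phi)$ such that for some integer $k>0$ the map $p\mapsto k\Re\int^p\phi$ is a well defined minimal immersion $C\to\R^n/\Lambda$. This set is dense in $\NN_{g,n}$ in the classical topology.
\end{thm}

\begin{proof}
By Theorem \ref{main-thm} and Lemma \ref{regular-lem}, every irreducible component of $\NN_{g,n}$ contains an unbranched regular point. The same is true after the pull-back to $S$, since the covering group permutes transitively the components lying over a given one. In each component the unbranched data at which \eqref{ds-eq} is surjective form a dense connected complex manifold. The nonregular points form a proper real analytic subset of this manifold. Hence, the unbranched regular points are dense in $\NN_{g,n}$.

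Near such a point $P$ is a local diffeomorphism, so the preimage of $\Hom(H,\Lambda\ot\Q)$ is dense there. For a datum $\phi$ in this preimage the real periods of some multiple $k\phi$ lie in $\Lambda$. Since $\phi$ is unbranched, $k\phi$ defines a minimal immersion into $\R^n/\Lambda$.
\end{proof}

\end{document}
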